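\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\Fits}{\{-1,1\}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Code}{\mathcal{C}}

\title{A Lower Bound and a Barrier for Locally Decodable Codes\\ with Two Long Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known length lower bound for binary $q$-query locally decodable codes with $k$ message bits is $\tilde\Omega(k^{q/(q-2)})$, proved using Kikuchi matrices. We ask how much of a code this method actually sees. Let the decoder read one bit from each of $q$ tables, of lengths $N_1,\dots,N_q\ge k$. We prove that
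\[
N_3N_4\cdots N_q\ \ge\ \tilde\Omega(k^q/L^3),\qquad L=\log\max_l N_l .
\]
So the known bound holds, up to a factor $k^{o(1)}$, even if two of the tables have length $\exp(k^{o(1)})$. In particular, \emph{every} table of a $3$-query code of length $\exp(k^{o(1)})$ has length at least $k^{3-o(1)}$. The proof is short and treats odd and even $q$ together.

This robustness has a price. Adapting a method of Ball, Podolskii and Prior, we give for every $\gamma>0$ a $3$-query code with one table of polynomial length and two of length $\exp(k^\gamma)$. Hence no argument that tolerates two such tables can prove a superpolynomial lower bound. We do not improve the exponent $q/(q-2)$ for codes whose tables have equal length.
\end{abstract}

\section{Introduction}

A code $\Code\colon\Bits^k\to\Bits^n$ is a $(q,\delta,\eps)$-locally decodable code (LDC) if each message bit can be recovered with probability $\frac12+\eps$ from $q$ queries to any word within distance $\delta n$ of the codeword~\cite{KT00}. The main problem in the area is to determine the least $n$ when $q,\delta,\eps$ are constants.

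For $q=2$ the answer is $2^{\Theta(k)}$~\cite{KW04,GKST06}. For $q\ge3$, matching vector codes have subexponential length~\cite{Yek08,Efr09}, and Ball, Podolskii and Prior recently reduced the length to $\exp\exp(O((\log\log k)^2))$~\cite{BPP26}. The best lower bound is $n\ge\tilde\Omega(k^{q/(q-2)})$. It is due to Kerenidis and de Wolf for even $q$~\cite{KW04}, and to Alrabiah, Guruswami, Kothari and Manohar for $q=3$~\cite{AGKM23}. For all odd $q$ it is due to Janzer and Manohar~\cite{JM25} and, independently, Basu, Hsieh, Kothari and Lin~\cite{BHKL25}. Each of these proofs can be phrased as a spectral bound on a Kikuchi matrix. This raises a question: \emph{can such arguments be pushed to a superpolynomial bound?}

We study this question by giving each query its own table, as in private information retrieval (PIR). A code is \emph{$(\delta,\eps)$-smooth with tables of lengths $N_1,\dots,N_q$} if the decoder reads one bit from each table, reads each entry of table $l$ with probability at most $1/(\delta N_l)$, and succeeds with probability $\frac12+\eps$ (Definition~\ref{def:smooth}). An ordinary LDC is the case $N_1=\dots=N_q$. Our main theorem says that the lengths of two of the tables matter only through their logarithms.

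\begin{mtheorem}\label{thm:lower}
Let $q,k\ge3$. Suppose that a $(\delta,\eps)$-smooth code with $k$ message bits has tables of lengths $N_1,\dots,N_q$, where $N_l\ge k$ for $l\ge3$. Put $L=\log\max_lN_l$ and $\Lambda=\log\max_{l\ge3}N_l$. Then
\[
k^q\ \le\ O_q\!\left((\eps\delta)^{-8q}\,L^3\Lambda^{q-3}\,N_3N_4\cdots N_q\right).
\]
\end{mtheorem}

A table shorter than $k$ can be padded to length at most $2k$ by repeating its entries, so the assumption $N_l\ge k$ costs little. When all tables have length $n$ and $\eps,\delta$ are constants, Theorem~\ref{thm:lower} gives $k\le O(n^{1-2/q}\log n)$, the bound of~\cite{JM25}. For unequal tables, the statement in~\cite{JM25} constrains only the longest table. Theorem~\ref{thm:lower} constrains the $q-2$ shortest, and it interpolates between the cubic and the exponential regimes. For example, if one table of a $3$-query code has length $k^{3-\gamma}$ with $0<\gamma<2$, then another has length $\exp(\Omega(k^{\gamma/3}))$.

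\begin{corollary}\label{cor:pir}
Consider a perfectly private one-round three-server PIR scheme for $k$-bit databases, with one-bit answers and constant advantage. If all queries have $k^{o(1)}$ bits, then each of the three queries has at least $(3-o(1))\log_2k$ bits. In particular, every such scheme communicates at least $(9-o(1))\log_2k$ bits.
\end{corollary}

The second theorem shows that a bound of this robust kind is necessarily polynomial.

\begin{mtheorem}\label{thm:upper}
For every $\gamma>0$ there is a constant $C$ such that, for all large $k$, there is an $\F_2$-linear $(1,\frac12)$-smooth code with three tables, of lengths $N_1=N_2\le2^{k^\gamma}$ and $N_3\le k^C$.
\end{mtheorem}

Let $\nu(\gamma)$ be the infimum of the exponents $C$ attainable by $3$-query smooth codes with constant $\delta,\eps$ and $N_1,N_2\le 2^{k^\gamma}$. The two theorems give
\[
3-3\gamma\ \le\ \nu(\gamma)\ <\ \infty\qquad(0<\gamma<2/3).
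\]
Thus a superpolynomial lower bound for $3$-query LDCs must come from an argument that breaks down when two tables have length $2^{k^\gamma}$, for every fixed $\gamma>0$. The Kikuchi argument does not break down there.

\paragraph{What is not proved.}
These results fall short of the central goal. We obtain neither a better exponent for ordinary LDCs nor shorter ordinary LDCs. We also do not know whether $\nu(\gamma)\to\infty$ as $\gamma\to0$, which would imply a superpolynomial lower bound for three queries.

\paragraph{Related work.}
The proof of Theorem~\ref{thm:lower} keeps the architecture of~\cite{JM25}. Heavy tuples are merged into new variables and refuted by a bipartite Kikuchi graph, and the remaining tuples are refuted by the Cauchy--Schwarz trick of~\cite{AGKM23}. Pruning rows by a conditional first moment is due to Yankovitz~\cite{Yan24}. What we add is a Kikuchi graph in which each variable has its own sampling distribution and its own budget, together with one lemma that performs all the pruning.

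In Theorem~\ref{thm:upper}, the masked products and the stage-by-stage degree reduction are from~\cite{BPP26}, and so is the way the resulting identity is turned into three queries. Their stages increase the query length by a polynomial factor. We pass the hidden randomness through an error-correcting code, so that each of our stages increases it by a constant factor.

\section{Proof Overview}

\subsection{Hiding a query in random lists}
A Kikuchi matrix turns a $q$-query decoder into a $2$-query decoder for a longer code~\cite{KW04,AGKM23}. We use the following form of this idea. For each table, draw a list of random positions. Divide the $q$ queries into a left group and a right group. The left vertex is the collection of lists with the left queries inserted, and the right vertex is the same collection with the right queries inserted. Label each vertex by the product of the bits in its lists. The random positions cancel, so the product of the two labels is the product of the $q$ queried bits.

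The two-query lower bound applies if the lists can be described with far fewer than $k$ bits and neither vertex reveals which message bit is being decoded. The first condition allows lists of length about $k/\log N_l$. The second holds if the lists already contain, by chance, a group of positions that could have been the inserted group.

To find such a group, start from any of the $m\approx k/L$ listed positions of table $1$. A query to table $l\ge 3$ that accompanies this position is present in list $l$ with probability $p_l\approx k/(\Lambda N_l)$. So we need $m\prod_lp_l\ge1$, where $l$ runs over the other tables in the left group. The length $N_1$ enters only through $m$. The same holds for $N_2$ on the right. This is why two tables can be long.

\subsection{The pivot table}
In general the short tables cannot be divided into two groups of equal cost. We therefore set aside one of them, the \emph{pivot}, which leaves slack factors $\theta_X$ and $\theta_Y$ on the two sides. There are then two cases.

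If the pivot query frequently occurs together with some other queries, we merge them into one variable. Sampling that variable from its actual distribution makes it cheap enough for the slack to cover it. Otherwise we multiply two constraints that share the pivot query, which cancels it, and the slack in one constraint pays for hiding the other. The definition of ``frequently'' is chosen so that one of the two cases always applies.

\subsection{A code with one short table}
View the message as a function $f\colon\Bits^n\to\F_2$, with $k=2^n$. As in~\cite{BPP26}, we write $f(x)$ as a function of a uniformly random string $\tau$, plus a low-degree polynomial whose coefficients depend only on a uniformly random string $\rho$. The short table is indexed by $\tau$, and the long tables are Hadamard encodings of the coefficients. We need $\tau$ to have $O(n)$ bits and the degree to be a small fraction of $n$. Stage $t$ lowers the degree by $\Omega(n/(t\log t))$ and keeps the length linear. Since $\sum_t1/(t\log t)$ diverges, a constant number of stages suffices.

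\paragraph{Roadmap.}
Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:hide} proves the hiding lemma. Section~\ref{sec:main} sets up the decomposition and deduces Theorem~\ref{thm:lower} from two refutation lemmas, which are proved in Sections~\ref{sec:light} and~\ref{sec:heavy}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Logarithms are natural unless a base is shown. If $P$ is a nonnegative measure on a product $\prod_{t\in T}\Omega_t$ and $Q\subseteq T$, then $P(y_Q)$ denotes the marginal of $P$ on the coordinates in $Q$, evaluated at $y_Q$. For $Q=\emptyset$ this is the total mass. For a polynomial $\Phi$, we write $\val(\Phi)$ for its maximum over $\Fits$-valued assignments. We identify $\Bits$ with $\Fits$ in the usual way.

\subsection{Smooth codes}
\begin{definition}\label{def:smooth}
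Let $\Code_l\colon\Fits^k\to\Fits^{N_l}$ for $l\in[q]$, and let $0<\delta\le1$. These maps form a \emph{$(\delta,\eps)$-smooth code} if there is a randomized decoder with the following properties. On input $i\in[k]$, it draws a tuple $e\in\prod_l[N_l]$ from a distribution $D_i$ and reads the bits $\Code_l(b)_{e_l}$. For all $i$, $l$ and $v\in[N_l]$ we have $\Pr_{D_i}[e_l=v]\le1/(\delta N_l)$. For every message $b$, the decoder outputs $b_i$ with probability at least $\frac12+\eps$.
\end{definition}

By~\cite{KT00}, a $(q,\delta,\eps)$-LDC of length $n$ gives an $(\Omega_q(\delta),\Omega_q(\eps))$-smooth code whose $q$ tables are copies of the codeword.

\begin{lemma}[Normal form]\label{lem:normal}
For every $(\delta,\eps)$-smooth code there are real functions $W_i$ on $\prod_l[N_l]$ with $|W_i|\le D_i$ such that
\[
\Phi_b(x)=\frac1k\sum_{i=1}^kb_i\sum_eW_i(e)\prod_{l=1}^qx_l(e_l)
\]
satisfies $\E_b\val(\Phi_b)\ge\eps/2^{q-1}$ for uniformly random $b\in\Fits^k$.
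\end{lemma}
\begin{proof}
Given $i$ and $e$, the expected output of the decoder is a function $g_{i,e}\colon\Fits^q\to[-1,1]$ of the bits read. Its correlation with $b_i$, averaged over $i$, $e$ and $b$, is at least $2\eps$. Expand each $g_{i,e}$ in the Fourier basis. Some set $S\subseteq[q]$ contributes at least $2\eps/2^q$ to the correlation. Put $W_i(e)=D_i(e)\hat g_{i,e}(S)$, and evaluate $\Phi_b$ at $x_l=\Code_l(b)$ for $l\in S$ and $x_l\equiv1$ for $l\notin S$.
\end{proof}

\subsection{Matrix concentration}
\begin{fact}[Matrix Khintchine inequality, {\cite[Theorem 4.1.1]{Tro15}}]\label{fact:khin}
If $B_1,\dots,B_k$ are real $d_1\times d_2$ matrices of spectral norm at most $\Gamma$, then
$\E_b\|\sum_ib_iB_i\|\le\Gamma\sqrt{2k\log(d_1+d_2)}$.
\end{fact}

\section{Kikuchi Graphs from Random Lists}\label{sec:hide}

Let $T=T_{\rm L}\sqcup T_{\rm R}$ be a finite set of variables. Give each $t\in T$ a finite domain $\Omega_t$, a probability measure $\kappa_t$ on $\Omega_t$, and an integer list length $m_t\ge1$. For $Q\subseteq T$ define
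\[
\kappa(y_Q)=\prod_{t\in Q}\kappa_t(y_t),\qquad \lambda(y_Q)=\prod_{t\in Q}m_t\kappa_t(y_t),
\]
and put $s=1+\sum_{t\in T}m_t\log|\Omega_t|$.

\begin{lemma}[Hiding lemma]\label{lem:hide}
Let $W_1,\dots,W_k$ be real functions on $\prod_t\Omega_t$, and let $P_i\ge|W_i|$. Suppose that
\begin{equation}\label{eq:hide}
P_i(y_Q)\le A\,\lambda(y_Q)\quad\text{for all $i$ and $y_Q$, whenever $Q\subseteq T_{\rm L}$ or $Q\subseteq T_{\rm R}$,}
\end{equation}
including $Q=\emptyset$. Then
\[
\E_b\max_{x_t\colon\Omega_t\to\Fits}\ \frac1k\sum_{i=1}^kb_i\sum_yW_i(y)\prod_{t\in T}x_t(y_t)\ \le\ 2^{|T|+2}A\,(s/k)^{1/4}.
\]
\end{lemma}
\begin{proof}
By scaling we may take $A=1$. By~\eqref{eq:hide} with $|Q|=1$, we may discard all points at which some $\kappa_t$ vanishes.

\emph{Step 1: defining the matrices.} Let
\[
U=\prod_{t\in T_{\rm L}}\Omega_t^{m_t}\times\prod_{t\in T_{\rm R}}\Omega_t^{m_t-1},\qquad
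V=\prod_{t\in T_{\rm L}}\Omega_t^{m_t-1}\times\prod_{t\in T_{\rm R}}\Omega_t^{m_t},
\]
and let $\mu_U,\mu_V$ be the corresponding products of the measures $\kappa_t$. Note that $\log(|U|+|V|)\le s$.

Given $y$, draw for each $t$ a list of $m_t-1$ independent samples from $\kappa_t$ and a uniform position $j_t\in[m_t]$. Inserting $y_t$ at position $j_t$ for all $t\in T_{\rm L}$ gives a random $u(y)\in U$. Inserting it for all $t\in T_{\rm R}$ instead gives a random $v(y)\in V$. Define
\[
M_i(u,v)=\sum_yW_i(y)\Pr[u(y)=u,\ v(y)=v],
\]
and define $\bar M_i\ge|M_i|$ in the same way from $P_i$.

Given the functions $x_t$, let $z(u)$ be the product of their values on all entries of all lists of $u$, and define $w(v)$ likewise. Then $z(u(y))w(v(y))=\prod_tx_t(y_t)$. So the expression to be maximized equals $\frac1k\sum_ib_i\,z^\top M_iw$.

\emph{Step 2: row pruning.} For $j=(j_t)_{t\in T_{\rm L}}$, let $u_j$ be the tuple of entries of $u$ in these positions. Row $u$ of $\bar M_i$ has sum $\mu_U(u)R_i(u)$, where
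\[
R_i(u)=\E_j\frac{P_i(u_j)}{\kappa(u_j)}.
\]
Take two independent position vectors $j,j'$, and let $Q$ be the set of coordinates where they agree. A given $Q$ occurs with probability at most $\prod_{t\in Q}1/m_t$. Fix $j,j'$ and condition on the shared entries $y_Q$ of $u\sim\mu_U$. The two ratios are then independent, and each has mean $P_i(y_Q)/\kappa(y_Q)$. Hence
\[
\E_{u\sim\mu_U}R_i(u)^2\ \le\ \sum_{Q\subseteq T_{\rm L}}\sum_{y_Q}\frac{P_i(y_Q)^2}{\lambda(y_Q)}\ \le\ \sum_{Q\subseteq T_{\rm L}}\sum_{y_Q}P_i(y_Q)\ \le\ 2^{|T|}.
\]
For any $\Gamma>0$, the rows with $R_i(u)>\Gamma$ therefore have total mass at most $2^{|T|}/\Gamma$ in $\bar M_i$. The same argument applies to columns. Let $M_i'$ be $M_i$ with these rows and columns set to zero. For all sign vectors $z,w$ we have $|z^\top(M_i-M_i')w|\le2^{|T|+1}/\Gamma$.

\emph{Step 3: the spectral bound.} The absolute row and column sums of $M_i'$ are at most $\Gamma\mu_U(u)$ and $\Gamma\mu_V(v)$. By Cauchy--Schwarz, the matrix $B_i$ with entries $M_i'(u,v)/\sqrt{\mu_U(u)\mu_V(v)}$ has spectral norm at most $\Gamma$. The vectors $z\sqrt{\mu_U}$ and $w\sqrt{\mu_V}$ have unit length. By Fact~\ref{fact:khin}, the expectation in the lemma is at most
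\[
2^{|T|+1}/\Gamma+\Gamma\sqrt{2s/k}.
\]
Taking $\Gamma=(k/s)^{1/4}$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:main}

Let $\Phi_b$, $W_i$ and $D_i$ be as in Lemma~\ref{lem:normal}, and put $\bar D=\frac1k\sum_iD_i$. Fix $\eta\in(0,1)$, to be chosen later, and set
\[
m=\lfloor\eta k/L\rfloor,\qquad m'=\lfloor\eta k/\Lambda\rfloor,\qquad p_l=m'/N_l\quad(l\ge3).
\]
Then $m\le m'\le k$, so $p_l\le1$. We will refute $\Phi_b$ under the assumption
\begin{equation}\label{eq:assume}
m\ge1\qquad\text{and}\qquad m^3(m')^{q-3}\ge N_3\cdots N_q.
\end{equation}
Give every table the uniform measure. Give tables $1$ and $2$ list length $m$, and the other tables list length $m'$. This defines $\lambda(y_P)$ for $P\subseteq[q]$. Each of these lists contributes at most $\eta k$ to the parameter $s$ of Lemma~\ref{lem:hide}, and $\eta k\ge1$ by~\eqref{eq:assume}.

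\subsection{Choosing the pivot}
\begin{lemma}\label{lem:split}
Assume~\eqref{eq:assume}. There is a partition $[q]=X\sqcup Y\sqcup\{o\}$ with $1\in X$ and $2\in Y$ such that
\[
\theta_X=m\prod_{l\in X\setminus\{1\}}p_l\qquad\text{and}\qquad\theta_Y=m\prod_{l\in Y\setminus\{2\}}p_l
\]
satisfy $\theta_X,\theta_Y\ge1$ and $\theta_X\theta_Y\ge N_o/m$. Moreover, for all $i$,
\begin{equation}\label{eq:basic}
D_i(y_P)\le\frac{\lambda(y_P)}{\delta\theta_X}\quad(\emptyset\ne P\subseteq X),\qquad
D_i(y_P)\le\frac{\lambda(y_P)}{\delta\theta_Y}\quad(\emptyset\ne P\subseteq Y).
\end{equation}
\end{lemma}
\begin{proof}
Let $r$ be the largest integer in $\{2,\dots,q-1\}$ with $m\prod_{l=3}^rp_l\ge1$. Take $X=\{1\}\cup\{3,\dots,r\}$ and $o=r+1$, and let $Y$ be the rest. Then $\theta_X\ge1$, and
\[
\theta_X\theta_Y=\frac{m^2(m')^{q-3}N_o}{N_3\cdots N_q}\ge\frac{N_o}m.
\]
If $r=q-1$, then $\theta_Y=m\ge1$. Otherwise $\theta_Xp_o<1$ by maximality, so $\theta_X<N_o/m'\le N_o/m$ and $\theta_Y>1$.

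Now let $\emptyset\ne P\subseteq X$. Choose $l=1$ if $1\in P$, and any $l\in P$ otherwise. Since $m'\ge m$ and $p_3,\dots,p_q\le1$, we have $\lambda(y_P)\ge\theta_X/N_l$. Smoothness gives $D_i(y_P)\le1/(\delta N_l)$. The argument for $Y$ is the same.
\end{proof}

\subsection{Decomposition}
For nonempty $P\subseteq X$ and $c\in[N_o]$, call the pair $(y_P,c)$ \emph{heavy} if
\[
\bar D(y_P,c)>\theta_Y\,\lambda(y_P)/N_o,
\]
where the left side is the marginal of $\bar D$ on $P\cup\{o\}$. For nonempty $P\subseteq Y$, use the same definition with $\theta_X$ in place of $\theta_Y$.

Fix an order on these sets $P$. A tuple $e$ has \emph{type $P$} if $P$ is the first set for which $(e_P,e_o)$ is heavy, and it is \emph{light} if there is no such set. Restricting the sum over $e$ to each class gives
\[
\Phi_b=\Phi_b^\circ+\sum_P\Phi_b^P,
\]
where $\Phi_b^\circ$ is the light part and the sum has at most $2^q$ terms.

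\begin{lemma}[Refuting the light instance]\label{lem:light}
Under~\eqref{eq:assume}, $\E_b\val(\Phi_b^\circ)\le O_q(\delta^{-1}\eta^{1/8})$.
\end{lemma}

\begin{lemma}[Refuting the heavy instances]\label{lem:heavy}
Under~\eqref{eq:assume}, $\E_b\val(\Phi_b^P)\le O_q(\delta^{-1}\eta^{1/4})$ for every $P$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If~\eqref{eq:assume} holds, then Lemmas~\ref{lem:normal}, \ref{lem:light} and~\ref{lem:heavy} give $\eps\le O_q(\delta^{-1}\eta^{1/8})$. Take $\eta=c_q(\eps\delta)^8$ with $c_q>0$ small enough to contradict this. Then~\eqref{eq:assume} fails.

If $m=0$, then $k<L/\eta$, so $k^q\le\eta^{-3}L^3k^{q-3}\le\eta^{-3}L^3N_3\cdots N_q$. If $m\ge1$, then $m\ge\eta k/(2L)$ and $m'\ge\eta k/(2\Lambda)$. The failure of~\eqref{eq:assume} now gives
\[
k^q\le(2/\eta)^qL^3\Lambda^{q-3}N_3\cdots N_q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pir}]
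Suppose that server $l$ receives a $t_l$-bit query. By privacy, its distribution $\pi_l$ does not depend on $i$. Tabulate the server's answers, repeating the answer to query $v$ exactly $\lceil2^{t_l}\pi_l(v)\rceil$ times, and let the decoder read a random copy. The table has length at most $2^{t_l+1}$, and each entry is read with probability at most $2^{-t_l}$. So the code is smooth with $\delta=\frac12$.

Apply Theorem~\ref{thm:lower} with table $l$ in the third position, padding it if necessary. Since $L=k^{o(1)}$, we get $\max(2^{t_l},k)\ge k^{3-o(1)}$. This proves the first claim. The second follows because a scheme with $O(\log k)$ communication satisfies the hypothesis of the first.
\end{proof}

\section{Refuting the Light Instance}\label{sec:light}

In this section we prove Lemma~\ref{lem:light}. Let $W_i^\circ$, $D_i^\circ$ and $\bar D^\circ$ be the restrictions of $W_i$, $D_i$ and $\bar D$ to light tuples. Write a tuple as $(y,c)$, where $c\in[N_o]$ and $y$ lists the coordinates in $X\cup Y$.

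\paragraph{Step 1: the Cauchy--Schwarz trick.}
Put $f_i(c)=\sum_yW_i^\circ(y,c)\prod_{l\ne o}x_l(y_l)$. Then $\Phi_b^\circ=\sum_cx_o(c)\cdot\frac1k\sum_ib_if_i(c)$, so
\[
(\Phi_b^\circ)^2\le\frac{N_o}{k^2}\sum_{i,j}b_ib_j\sum_cf_i(c)f_j(c).
\]
We have $|f_i(c)|\le1/(\delta N_o)$ and $\sum_c|f_i(c)|\le1$. The terms with $i=j$ therefore contribute at most $1/(\delta k)\le\eta/\delta$. For a uniformly random set $I\subseteq[k]$, the terms with $i\ne j$ sum to $4\E_I\Psi_{I,b}$, where
\[
\Psi_{I,b}=\frac1k\sum_{i\in I}b_i\cdot N_o\sum_cf_i(c)\cdot\frac1k\sum_{j\notin I}b_jf_j(c).
\]
Since $\val(\Phi_b^\circ)\ge0$, it follows that
\begin{equation}\label{eq:cs}
\bigl(\E_b\val(\Phi_b^\circ)\bigr)^2\le\eta/\delta+4\,\E_I\E_b\val(\Psi_{I,b}).
\end{equation}

\paragraph{Step 2: choosing the two sides.}
Fix $I$ and the bits $b_j$ with $j\notin I$. Introduce copies $X',Y'$ of the variable sets $X,Y$, with the same measures and list lengths. We use them for the tuple $y'$ that comes from $f_j$. Allowing the copies to receive independent assignments can only increase the maximum.

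Now $\Psi_{I,b}$ has the form required by Lemma~\ref{lem:hide}, with zero coefficients for $i\notin I$. Its coefficients are bounded in absolute value by
\[
P_i(y,y')=N_o\sum_cD_i^\circ(y,c)\,\bar D^\circ(y',c).
\]
We take $T_{\rm L}=X\sqcup Y'$ and $T_{\rm R}=Y\sqcup X'$.

\paragraph{Step 3: checking the hiding condition.}
We verify~\eqref{eq:hide} with $A=\delta^{-2}$ for $Q=P\sqcup P'$, where $P\subseteq X$ and $P'\subseteq Y'$. The other side is symmetric. Note that~\eqref{eq:basic} also holds for $\bar D$, by averaging.

\begin{enumerate}
\item Suppose that $P'=\emptyset$. Since $\bar D^\circ(c)\le1/(\delta N_o)$, we have $P_i(y_P)\le D_i(y_P)/\delta$. This is $1/\delta$ if $P=\emptyset$, and at most $\lambda(y_P)/\delta^2$ otherwise.
\item Suppose that $P=\emptyset$ and $P'\ne\emptyset$. Since $D_i^\circ(c)\le1/(\delta N_o)$, we have $P_i(y'_{P'})\le\bar D(y'_{P'})/\delta\le\lambda(y'_{P'})/\delta^2$.
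\item Suppose that both sets are nonempty. For every $c$ we have $\bar D^\circ(y'_{P'},c)\le\theta_X\lambda(y'_{P'})/N_o$. Indeed, the left side is zero if the pair is heavy, and otherwise the bound is the definition. Using~\eqref{eq:basic},
\[
P_i(y_P,y'_{P'})\le\theta_X\,\lambda(y'_{P'})\,D_i(y_P)\le\lambda(y_P)\lambda(y'_{P'})/\delta.
\]
\end{enumerate}

\paragraph{Step 4: finishing the proof.}
There are fewer than $2q$ lists, so $s\le1+2q\eta k\le3q\eta k$. Lemma~\ref{lem:hide} gives $\E_b\val(\Psi_{I,b})\le O_q(\delta^{-2}\eta^{1/4})$. Substituting this into~\eqref{eq:cs} proves Lemma~\ref{lem:light}. \qed

\section{Refuting the Heavy Instances}\label{sec:heavy}

In this section we prove Lemma~\ref{lem:heavy}. By symmetry we may assume $P\subseteq X$. Merge the coordinates in $P\cup\{o\}$ into one variable $*$, whose assignment is the product of their assignments. Let $\kappa_*$ be the marginal of $\bar D$ on $P\cup\{o\}$, and let $m_*=m$. Take
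\[
T_{\rm L}=\{*\}\sqcup(X\setminus P),\qquad T_{\rm R}=Y,
\]
and let $P_i$ be the restriction of $D_i$ to tuples of type $P$.

We verify~\eqref{eq:hide} with $A=1/\delta$. It is clear for $Q=\emptyset$, and it follows from~\eqref{eq:basic} for every other $Q$ not containing $*$. So let $Q=\{*\}\sqcup Q'$, and let $(y_P,c)$ be the value of $*$. If this pair is not heavy, then $P_i(y_Q)=0$. If it is heavy, then Lemma~\ref{lem:split} gives
\[
m_*\kappa_*(y_P,c)>\frac{m\,\theta_Y}{N_o}\,\lambda(y_P)\ge\frac{\lambda(y_P)}{\theta_X}.
\]
Applying~\eqref{eq:basic} to the nonempty set $P\cup Q'\subseteq X$, we obtain
\[
P_i(y_Q)\le D_i(y_{P\cup Q'})\le\frac{\lambda(y_P)\lambda(y_{Q'})}{\delta\theta_X}\le\frac{m_*\kappa_*(y_P,c)\,\lambda(y_{Q'})}{\delta},
\]
as required.

The list for $*$ contributes at most $mqL\le q\eta k$ to $s$, so $s\le3q\eta k$. Lemma~\ref{lem:hide} now gives Lemma~\ref{lem:heavy}. \qed

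\section{A Code with One Short Table: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

All arithmetic in this section is in characteristic $2$. A message is a function $f\colon\Bits^n\to\F_2$. For $u\in\Bits^n$ and $S\subseteq[n]$, write $u^S=\prod_{p\in S}u_p$.

\begin{definition}
For an integer $\mu\ge1$, a \emph{$(\mu,d)$-scheme} consists of a map $\tau\colon\Bits^n\times\Bits^{\mu n}\to\Bits^{\mu n}$, and of $\F_2$-valued functions $B_f$ and $h_{f,S}$ that depend linearly on $f$, with the following properties.
\begin{enumerate}
\item For every $x$, the map $\rho\mapsto\tau(x,\rho)$ is a bijection.
\item The first $n$ bits of $\tau(x,\rho)$ are $u=x+\alpha$, where $\alpha$ consists of the first $n$ bits of $\rho$.
\item For all $f$, $x$ and $\rho$,
\begin{equation}\label{eq:scheme}
f(x)=B_f(\tau(x,\rho))+\sum_{|S|\le d}h_{f,S}(\rho)\,u^S.
\end{equation}
\end{enumerate}
\end{definition}

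Expanding $f(u+\alpha)$ as a polynomial in $u$ gives a $(1,n)$-scheme with $B_f=0$. The following lemma lowers the degree.

\begin{lemma}[One stage]\label{lem:stage}
For every $\theta\in(0,\frac12)$ there is a constant $K$ such that the following holds for every $\mu\ge1$ and all $n\ge n_0(\theta,\mu)$. If there is a $(\mu,d)$-scheme, then there is a $(\mu',d')$-scheme with
\[
\mu'\le K\mu\log_2(2\mu),\qquad d'=\max\left(\theta n,\ d-\frac n{K\log_2(2\mu)}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} from Lemma~\ref{lem:stage}]
Choose $\theta\in(0,\frac12)$ with binary entropy $H(\theta)<\gamma$, and let $n=\lceil\log_2k\rceil$. Define $\mu_0=1$ and $\mu_{t+1}=K\mu_t\log_2(2\mu_t)$, and put $a_t=\log_2(2\mu_t)$. Then $a_{t+1}=a_t+\log_2a_t+\log_2K$. This recurrence gives first $a_t=O(t^2)$ and then $a_t=O(t\log t)$. Hence $\sum_t1/a_t$ diverges.

Starting from the $(1,n)$-scheme, a number of applications of Lemma~\ref{lem:stage} depending only on $\theta$ therefore yields a $(\mu,\theta n)$-scheme with $\mu=O_\theta(1)$.

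Let $\ell\le2^{H(\theta)n}$ be the number of sets of size at most $\theta n$. Let $h_f(\rho)$ and $a(u)$ be the vectors in $\F_2^\ell$ with entries $h_{f,S}(\rho)$ and $u^S$. Table $3$ stores $B_f(\tau)$ for all $\tau$. Tables $1$ and $2$ each store $\langle w,h_f(\rho)\rangle$ for all pairs $(\rho,w)$ with $w\in\F_2^\ell$.

To decode $f(x)$, choose $\rho$ and $w$ uniformly. Read position $(\rho,w)$ of table $1$, position $(\rho,w+a(u))$ of table $2$, and position $\tau(x,\rho)$ of table $3$. Each query is uniform in its table, and by~\eqref{eq:scheme} the three bits sum to $f(x)$. Finally, $N_3=2^{\mu n}=k^{O_\gamma(1)}$, and $\log_2N_1=\mu n+\ell\le k^\gamma$ for large $k$.
\end{proof}

\subsection{Lowering the degree in one block}
\begin{lemma}\label{lem:block}
Let $T$ be a set of $b$ coordinates, and suppose that $2^b>c$. There are $\F_2$-valued functions $F_e(u,v)$, indexed by $e\in\F_2^c$, of arguments $u\in\Bits^T$ and $v\in(\F_2^c)^T$, with the following properties.
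\begin{enumerate}
\item $\sum_eF_e(u,v)=u^T$.
\item For all $E\in\F_2^c$ and $\beta\in(\F_2^c)^T$, the function
\[
u\ \mapsto\ F_e\bigl(u,(\beta_p+u_pE)_{p\in T}\bigr)-\mathbf 1[E=e]\,u^T
\]
has degree less than $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $u^T$ in a function on $\Bits^T$ is the sum of its values. So item 2 says that the values of $F_e$ sum to $\mathbf 1[E=e]$.

Let $(\xi_p)_{p\in T}$ be a basis of $\F_{2^b}$ over $\F_2$. Put $z(u)=\sum_p\xi_pu_p$ and $y(v)=\sum_p\xi_pv_p\in\F_{2^b}^c$. As $u$ varies, $z(u)$ takes every value in $\F_{2^b}$ once. When $v_p=\beta_p+u_pE$, we have $y(v)=y(\beta)+z(u)E$.

Write $\prod_{a=1}^c(Y_a+e_a+1)=\sum_{j=0}^cg_{e,j}(Y)$, where $g_{e,j}$ is homogeneous of degree $j$. Then $g_{e,j}(y(\beta)+zE)$ is a polynomial in $z$ of degree at most $j$, and its coefficient of $z^j$ is $g_{e,j}(E)$. Since $j<2^b$, Lagrange interpolation gives weights $\omega_j\colon\F_{2^b}\to\F_{2^b}$ such that $\sum_z\omega_j(z)z^{j'}=\mathbf 1[j'=j]$ for all $0\le j'\le j$. Hence the values of
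\[
G_e(u,v)=\sum_{j=0}^c\omega_j(z(u))\,g_{e,j}(y(v))
\]
sum to $\sum_jg_{e,j}(E)=\mathbf 1[E=e]$.

Let $\pi\colon\F_{2^b}\to\F_2$ be an $\F_2$-linear map with $\pi(1)=1$. Define $F_e=\pi(G_e)$ for $e\ne0$, and $F_0=u^T-\sum_{e\ne0}F_e$. Both properties follow.
\end{proof}

\subsection{Lowering the degree in many blocks: proof of Lemma~\ref{lem:stage}}

\paragraph{Step 1: parameters.}
For an integer $b\ge1$, put $g=\lceil4b/\theta\rceil$ and $c=\lceil(16\mu g+8)/\theta\rceil$. Since $c=O_\theta(\mu b)$, we can choose $b=O_\theta(\log_2(2\mu))$ with $2^b>c$. Divide $[n]$ into $r=\lfloor n/g\rfloor$ groups of size $g$ and a remainder of size less than $g$. Take $n\ge4g/\theta$, so that $n\le2gr$.

There is a code $E\colon\Bits^{\mu n}\to(\F_2^c)^r$ in which distinct codewords agree in fewer than $\theta r/4$ positions. Indeed, a uniformly random map fails with probability at most
\[
2^{2\mu n}\cdot2^r\cdot2^{-c\theta r/4}\le2^{-r}<1.
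\]

\paragraph{Step 2: the new query.}
Append independent uniform pads $\beta_p\in\F_2^c$, for $p\in[n]$, to $\rho$. Append to $\tau$ the words
\[
v_p=\beta_p+u_pE_t(\rho)\qquad\text{for $p$ in group $t$},
\]
and $v_p=\beta_p$ for $p$ in the remainder. The first two properties of a scheme still hold, with $\mu'=\mu+c=O_\theta(\mu\log_2(2\mu))$.

\paragraph{Step 3: removing one monomial.}
Fix a term $h(\rho)u^S$ of~\eqref{eq:scheme} with $|S|>\theta n$. Call a group \emph{rich} if it contains at least $b$ elements of $S$. The other groups contain at most $rb\le\theta n/4$ elements of $S$, and the remainder contains at most $\theta n/4$. So the set $J$ of rich groups has size $|J|\ge\theta n/(2g)\ge\theta r/2$.

The code $E$ restricted to $J$ therefore has distance more than $|J|/2$. For $\mathbf e\in(\F_2^c)^J$, let $\mathrm{Dec}(\mathbf e)$ be a string whose restricted codeword is nearest to $\mathbf e$. If $\mathbf e$ differs from $(E_t(\rho))_{t\in J}$ in fewer than $|J|/4$ positions, then $\mathrm{Dec}(\mathbf e)=\rho$.

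For each $t\in J$, choose a set $T_t$ of $b$ elements of $S$ in group $t$, and let $F_{t,e}$ be the functions given by Lemma~\ref{lem:block} for $T_t$. Define
\[
F_S(u,v)=u^{S\setminus\bigcup_tT_t}\sum_{\mathbf e}h(\mathrm{Dec}(\mathbf e))\prod_{t\in J}F_{t,e_t}(u,v).
\]
This is a function of the new query, and it is linear in $h$.

Now fix $\rho$ and $\beta$, so that $v$ is a function of $u$. By Lemma~\ref{lem:block},
\[
F_{t,e}=\mathbf 1[E_t(\rho)=e]\,u^{T_t}+\Delta_{t,e},
\]
where $\Delta_{t,e}$ is a polynomial of degree less than $b$ in the variables of $T_t$, and $\sum_e\Delta_{t,e}=0$. Expand the product in $F_S$ according to the set $Z\subseteq J$ of factors in which $\Delta$ is chosen. Only vectors $\mathbf e$ that agree with $E(\rho)$ outside $Z$ contribute. There are three cases.

\begin{enumerate}
\item The set $Z=\emptyset$ contributes $h(\rho)u^S$.
\item If $0<|Z|<|J|/4$, then $h(\mathrm{Dec}(\mathbf e))=h(\rho)$ for all contributing $\mathbf e$. The contribution is then a multiple of $\prod_{t\in Z}\sum_e\Delta_{t,e}$, which is zero.
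\item If $|Z|\ge|J|/4$, then the contribution has degree at most $|S|-|J|/4$.
\end{enumerate}

Thus $h(\rho)u^S-F_S(u,v)$ has degree at most $d-\theta n/(8g)$ in $u$.

\paragraph{Step 4: finishing the proof.}
Add $F_S$ to $B_f$ for every term with $|S|>\theta n$. For fixed $(\rho,\beta)$, what remains of the sum in~\eqref{eq:scheme} is a polynomial in $u$ of degree at most $\max(\theta n,\ d-\theta n/(8g))$. Its coefficients depend only on $(\rho,\beta)$ and are linear in $f$, so we take them as the new functions $h_{f,S}$. Since $g=O_\theta(\log_2(2\mu))$, Lemma~\ref{lem:stage} follows. \qed

\end{document}
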